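\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\rt}{\operatorname{right}}

\title{Tight Bounds for $r$-Guarding Orthogonal Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point $g$ of an orthogonal polygon $r$-guards a point $p$ if the axis-aligned rectangle that they span lies in the polygon. We want to $r$-guard a prescribed region with as few guards as possible, chosen from a prescribed set. Biedl and Mehrabi solved this problem in time $f(K,h)\,n$ for $K$-thin polygons with $n$ vertices and $h$ holes, where $f$ comes from Courcelle's theorem.

We determine the right dependence on the parameters. The problem can be solved in time $2^{O(K\sqrt{h+1})}n$, and more generally in time $2^{O(k)}n$ if the dual graph has treewidth $k$. Under the Exponential Time Hypothesis both exponents are optimal, for every trade-off between $K$ and $h$. Thinness cannot be dropped, since the problem is \textsc{APX}-hard already for polygons without holes. For thin polygons with holes it is \textsc{APX}-hard even if guards may be placed anywhere, which answers a question of Biedl and Mehrabi.
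\end{abstract}

\section{Introduction}

The art gallery problem asks for a smallest set of guards that together see a given polygon. With straight-line visibility it is \textsc{NP}-hard even for simple orthogonal polygons~\cite{SH95}. This has motivated notions of visibility that are tailored to orthogonal polygons. We study one of the oldest, rectangle visibility~\cite{Keil86}, and ask how the complexity of guarding depends on the thickness of the polygon and on its number of holes.

\paragraph{Definitions and Model.}
We use the model of Biedl and Mehrabi~\cite{BM16}. Throughout, $P$ is a closed orthogonal polygon with $n$ vertices and $h$ holes; it is \emph{simple} if $h=0$. Prolonging both edges at each reflex vertex until they reach the boundary cuts $P$ into a set $\Psi$ of rectangles, the \emph{pixels}. This partition is the \emph{pixelation}. The \emph{dual graph} $D$ joins two pixels if they share a side.

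For $K\ge1$, the polygon is \emph{$K$-thin} if $D$ has no induced $(K+1)\times(K+1)$-grid. Every 4-cycle of $D$ surrounds a pixel-corner, so such a grid is the same as a block of $(K+1)\times(K+1)$ pixels that fill a rectangle. A \emph{thin} polygon is a 1-thin polygon; equivalently, all its pixel-corners are on the boundary. If $D$ has treewidth at most $k$, where $k\ge 1$, then $P$ is $k$-thin, because the $(k+1)\times(k+1)$-grid has treewidth $k+1$.

Let $R(g,p)$ be the smallest axis-aligned rectangle containing the points $g$ and $p$. Then $g$ \emph{$r$-guards} $p$ if $R(g,p)\subseteq P$. In the \emph{strict} variant, $R(g,p)$ must lie in some rectangle of positive area inside $P$. All our results hold for both variants. A \emph{pixel-guard} is a pixel, and it guards whatever one of its points guards. Given $U\subseteq P$ and $\Gamma\subseteq P\cup\Psi$, the \emph{$(U,\Gamma,P)$-rGuarding problem} asks for a smallest subset of $\Gamma$ that guards all of $U$, if there is one. The \emph{standard} problem is the case $U=\Gamma=P$.

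As in~\cite{BM16}, we assume that one can test in constant time whether $U$ or $\Gamma$ has a point in a given open pixel, open pixel-side or pixel-corner, and whether a given pixel is in $\Gamma$. Our run-times do not include building the pixelation, which a plane sweep does in time $O(n\log n+|\Psi|)$.

\paragraph{Related Results.}
Worman and Keil~\cite{WK07} solved the standard problem for simple polygons in time $\tilde O(n^{17})$, and Mezei~\cite{Mezei23} reduced this to $O(n^2)$. With holes the standard problem is \textsc{NP}-hard~\cite{IK14}, even for thin polygons~\cite{BM16}.

For general $U$ and $\Gamma$, the best algorithm we know of is that of Biedl and Mehrabi~\cite{BM16}; see also the recent overview in~\cite{KKR26}. If $D$ has treewidth $k$, they build an auxiliary graph of treewidth $O(k^3)$ and apply Courcelle's theorem to it. They also show that $k=O(K(h+1))$. The resulting run-time is
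\[
O\bigl(f((K(h+1))^3)\,(K(h+1))^2\,n\bigr)
\]
for a computable function $f$. Replacing Courcelle's theorem by the usual dynamic program for domination would give an exponent of order $(K(h+1))^3$. They ask whether the problem is \textsc{NP}-hard for thick polygons with $O(1)$ holes, and whether it is \textsc{APX}-hard if there are many holes. Later they treated other kinds of orthogonal visibility in polygons of bounded treewidth, by expressing visibility as reachability in a directed graph~\cite{BM21}. That method does not cover $r$-guarding.

\paragraph{Our Results.}
We solve the $(U,\Gamma,P)$-rGuarding problem in time $2^{O(k)}n$ (Theorem~\ref{thm:tw}) and in time $2^{O(K\sqrt{h+1})}n$ (Theorem~\ref{thm:Kh}). Under the Exponential Time Hypothesis (ETH), neither exponent can be improved by more than a constant factor. This holds for simple polygons, for thin polygons, and for every trade-off in between (Theorem~\ref{thm:eth}).

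The main new ingredient is a counting lemma. If we split a refinement of the pixelation by cutting $b$ edges, then the sets of guards on one side have only $2^{O(b)}$ different effects on the other side, whatever the shape of the cut (Lemma~\ref{lem:count}). With this lemma we can run the dynamic program that Bui-Xuan, Telle and Vatshelle~\cite{BTV11} designed for graphs of small boolean-width.

We also address the two questions of~\cite{BM16}. The standard problem is \textsc{APX}-hard even for thin polygons (Theorem~\ref{thm:thinapx}), which settles the second one. If $\Gamma$ is part of the input, then the problem is \textsc{APX}-hard even for $h=0$ (Theorem~\ref{thm:simple}), which settles the first one for the $(U,\Gamma,P)$-rGuarding problem. We do not settle the first question for the standard problem.

\section{Hardness}
\label{sec:hard}

\subsection{Simple Polygons}

We reduce from Vertex Cover in graphs of maximum degree 3, which is \textsc{APX}-hard~\cite{AK00}. Let $F$ be such a graph without isolated vertices. Number its vertices $1,\dots,m$ and its edges $1,\dots,m'$. Let $\tau$ be the size of a smallest vertex cover; note that $\tau\ge m/4$.

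The polygon $P$ consists of the \emph{room} $[0,4m'+4]\times[0,20m+20]$ and of rectangular \emph{notches} of depth 1 that are attached to it from the outside. Put $y_{v,j}=20v+4j$ for $j=0,\dots,4$.
\begin{itemize}
\item Each edge $e$ has a notch on the top side with $x$-range $[4e-1,4e+1]$.
\item Each vertex $v$ has four notches $t_{v,1},\dots,t_{v,4}$. The notch $t_{v,i}$ has $y$-range $[y_{v,i-1}-1,\,y_{v,i}+1]$. It is on the left side if $i$ is odd, and on the right side if $i$ is even.
\end{itemize}
The notches are disjoint, so $P$ is simple. The \emph{strip} of a notch is the rectangle obtained by prolonging the notch across the room. A point of the room that lies in the strip guards the whole notch. A point of the room outside the strip does not guard the center of the notch.

The set $\Gamma$ contains five points $g_{v,0},\dots,g_{v,4}$ for each vertex $v$, where $g_{v,j}$ has height $y_{v,j}$. Assign the edges at $v$ to distinct points among $g_{v,0},g_{v,2},g_{v,4}$. A point that is assigned the edge $e$ gets $x$-coordinate $4e$, and all other points get $x$-coordinate 1. Thus $g_{v,j}$ guards the room, the notches $t_{v,j}$ and $t_{v,j+1}$ if they exist, and the notch of its edge if it has one. It guards the center of no other notch.

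\begin{lemma}
\label{lem:vc}
Let $U\subseteq P$ contain the centers of all notches. Then a smallest subset of $\Gamma$ that guards $U$ has size $2m+\tau$.
\end{lemma}
\begin{proof}
Given a vertex cover $C$, use $g_{v,0},g_{v,2},g_{v,4}$ for $v\in C$, and use $g_{v,1},g_{v,3}$ for $v\notin C$. These $2m+|C|$ points guard $P$.

Conversely, let $S\subseteq\Gamma$ guard $U$. To guard the four notches of $v$, the set $S$ needs at least two points of $v$. If it has exactly two, then they are $g_{v,1}$ and $g_{v,3}$, and these guard no notch of an edge. So the vertices with at least three points in $S$ form a vertex cover of size at most $|S|-2m$.
\end{proof}

Since $2m+\tau\le9\tau$, a $(1+\varepsilon)$-approximate guard set yields a $(1+9\varepsilon)$-approximate vertex cover. This proves:

\begin{theorem}
\label{thm:simple}
The $(U,\Gamma,P)$-rGuarding problem is \textsc{APX}-hard, even if $P$ is simple and $U=P$.
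\end{theorem}

In the same instance we can trade thickness for holes.

\begin{lemma}
\label{lem:tradeoff}
For any integer $K$ with $1\le K\le m$, one can construct in polynomial time an instance with optimum $2m+\tau$ whose polygon is $O(K)$-thin and has $O(m^2/K^2)$ holes.
\end{lemma}
\begin{proof}
Let $U$ be the set of centers of the notches. For each edge $e$ and each vertex $v$ whose numbers are both multiples of $K$, remove from the room an open unit square with center $(4e+2,20v+18)$. These $O(m^2/K^2)$ holes avoid all strips. So every point of $\Gamma$ guards the same points of $U$ as before, and the optimum is unchanged.

A range of length 1 contains only $O(1)$ different $x$- or $y$-coordinates of vertices of $P$. A block of pixels that enters a notch stays in its strip, and so it has $O(1)$ rows or $O(1)$ columns. A block in the room has height less than $20K+40$ or width less than $4K+8$, since otherwise it would contain a hole. So it has $O(K)$ rows or $O(K)$ columns.
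\end{proof}

\subsection{Thin Polygons}

We now turn to the standard problem. We build a polygon in which guarding is the same as hitting a family of corridors. The layout is inspired by the \textsc{APX}-hardness of hitting vertical lines and horizontal segments~\cite{FHMPP16,RSY26}. The offset between consecutive corridors is the one used in the reduction of~\cite{BM16}.

Take a CNF formula with clauses $1,\dots,m$, each containing at most three literals, on distinct variables. The \emph{cell} $(i,j)$ is the square $[i,i+1]\times[j,j+1]$. A \emph{corridor} is a union of consecutive cells in one row or in one column.

Suppose that a variable occurs in the clauses $j_1<\dots<j_d$, where $d\ge1$. Put $c_0=0$ and $c_{2d+1}=12(m+1)$, and for $1\le i\le d$ put
\[
(c_{2i-1},c_{2i})=
\begin{cases}
(12j_i,\ 12j_i+4)&\text{if the occurrence in clause $j_i$ is positive,}\\
(12j_i-4,\ 12j_i)&\text{if it is negative.}
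\end{cases}
\]
The numbers $c_l$ are increasing multiples of 4. The \emph{gadget} of the variable, with base row $a$, consists of the following $2d+4$ corridors:
\begin{itemize}
\item for $0\le l\le 2d$, the corridor $H_l$ in row $a+2+l$, from column $c_l$ to column $c_{l+1}$;
\item $H_{2d+1}$ in column $c_{2d+1}$, from row $a$ to row $a+2+2d$;
\item $H_{2d+2}$ in row $a$, from column 0 to column $c_{2d+1}$;
\item $H_{2d+3}$ in column 0, from row $a$ to row $a+2$.
\end{itemize}
These corridors form a cycle: two of them intersect exactly if their indices are consecutive modulo $2d+4$. We call $J_l=H_{l-1}\cap H_l$ a \emph{junction}. For $1\le l\le 2d$ it is the side shared by two cells in column $c_l$.

Stack the gadgets with one empty row between neighbors. For each clause $j$ add a corridor $C_j$ in column $12j$ that runs from two rows below the lowest gadget to the top row of the highest one. Let $P$ be the union of all corridors. An odd junction of a variable meets only corridors of clauses in which that variable is positive, and each such corridor contains an odd junction. The same holds for even junctions and negative occurrences.

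The union is connected, and any two of its cells that share only a corner have a common neighbor. So $P$ is a polygon. Vertically adjacent cells occur only in columns divisible by 4. Hence $P$ contains no $2\times2$ block of cells, all its integer points are on its boundary, and $P$ is thin. It occupies $O(m)$ rows and columns, so it has $O(m^2)$ holes.

\begin{lemma}
\label{lem:sat}
Let $B$ be the sum of $d+2$ over all variables, and let $\Delta$ be the largest $d$. If the formula is satisfiable, then $B$ points guard $P$. If $B+s$ points guard $P$, then $s\geq0$ and some assignment violates at most $(\Delta+3)s$ clauses.
\end{lemma}
\begin{proof}
No corridor can be prolonged inside $P$. Moreover, each corridor has a cell whose two neighbors to the sides of the corridor are not in $P$. For a horizontal corridor take a cell in a column congruent to 2 modulo 4, for $H_{2d+1}$ and $H_{2d+3}$ take the cell in row $a+1$, and for $C_j$ take the lowest cell. The center of this cell is guarded only from points of the corridor. On the other hand, any point of a corridor guards all of it. So a set guards $P$ if and only if it meets every corridor.

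Given a satisfying assignment, put a guard in each odd junction of the true variables and in each even junction of the false variables. These $B$ guards meet all corridors.

Now let $B+s$ points meet all corridors. A point lies in at most two corridors of a gadget, so the gadget contains at least $d+2$ of the points. Call it \emph{tight} if it contains exactly $d+2$. Then the points lie in junctions that form a perfect matching of the cycle, so these junctions are all odd or all even. Make the variable true in the first case and false in the second, and set the other variables arbitrarily. Every clause whose corridor contains a guard of a tight gadget is satisfied. At most $s$ gadgets are not tight, so at most $(\Delta+2)s+s$ guards lie outside the tight gadgets. Each of them is in at most one corridor $C_j$.
\end{proof}

Feige~\cite{Feige98} proved that for some $\varepsilon>0$ it is \textsc{NP}-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment violates at least $\varepsilon m$ clauses, even if each clause has three distinct variables and each variable occurs exactly five times. For these formulas $B\le5m$, and by Lemma~\ref{lem:sat} the optimum is either $B$ or at least $B+\varepsilon m/8$. We obtain:

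\begin{theorem}
\label{thm:thinapx}
The standard rGuarding problem is \textsc{APX}-hard on thin polygons. In particular it has no PTAS unless $\textsc{P}=\textsc{NP}$.
\end{theorem}

\section{Polygons Whose Dual Has Small Treewidth}
\label{sec:tw}

The algorithm has three parts. We first move the problem to the vertices of a grid-like graph. We then count what guards can see across a cut of this graph. Finally we combine this count with dynamic programming.

\subsection{Moving $U$ and $\Gamma$ to a Grid}

Cut every pixel into four equal rectangles, and let $G$ be the resulting plane graph. Its vertices are the corners, side-midpoints and centers of the pixels. Its maximum degree is at most 4. Two vertices $g,p$ \emph{see} each other if $R(g,p)\subseteq P$.

Pixels meet side to side, and every maximal axis-parallel segment in $P$ through a vertex of $G$ is a path of $G$. Consequently, if $g$ and $p$ see each other, then the part of $G$ inside $R(g,p)$ is a complete rectangular grid, possibly with only one row or column.

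Whether one point guards another depends only on the open pixels, open pixel-sides or pixel-corners that contain the two points~\cite[Appendix A]{BM16}. So we may move the points of $U$ and $\Gamma$ to vertices of $G$ and discard duplicates. We call the points of $U$ \emph{targets}, and we call targets and guards \emph{items}.

We describe each item by a set of vertices. A point is described by its vertex, and a pixel-guard by the nine vertices of its pixel. In the strict variant we then replace each vertex by the centers of the pixels that contain it. This is correct because two points lie in a common rectangle of positive area inside $P$ if and only if they lie in two pixels whose centers see each other. In both variants we arrive at the following situation.
\begin{itemize}
\item A guard guards a target if and only if some vertex of the guard sees some vertex of the target.
\item Each item has at most nine vertices. They are within distance 4 in $G$ of its \emph{anchor}, which is the point itself or the center of the pixel.
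\item Each vertex is the anchor of at most three items.
\end{itemize}

The size bound in the next lemma is stated in~\cite{BM16}. The preprint of~\cite{BM21} proves only a bound that is exponential in the treewidth and leaves the quadratic bound open, so we include a proof.

\begin{lemma}
\label{lem:size}
Let $P$ be $K$-thin.
\begin{enumerate}
\item[(a)] If $g$ and $p$ see each other, then some side of $R(g,p)$ has at most $2K$ edges of $G$.
\item[(b)] Every vertex of $G$ can be reached from a vertex on the boundary of $P$ by going at most $2K$ edges to the left and then at most $2K$ edges down.
\item[(c)] $G$ has $O(K^2n)$ vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
A rectangle with at least $2K+1$ edges on each side meets the interiors of a block of $(K+1)\times(K+1)$ pixels. This proves (a).

Given a vertex $z$, let $j\ge0$ be maximal such that $P$ contains a rectangle with lower left corner $z$ and $j$ edges on each side. By (a) we have $j\le2K$. If all vertices on the top and right sides of this rectangle were interior to $P$, then we could increase $j$. So the rectangle contains a vertex on the boundary of $P$, and (b) follows.

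Only $O(n)$ vertices lie on the boundary, since each reflex vertex emits two rays. By (b), each of them accounts for at most $(2K+1)^2$ vertices. This gives (c).
\end{proof}

\subsection{What Can Be Seen Across a Cut}

In this subsection $P$ is arbitrary. Color the vertices of $G$ black and white in any way. A \emph{cut edge} is an edge whose ends have different colors. Let $b$ be the number of cut edges.

A \emph{run} is a maximal horizontal or vertical path of one color, so each vertex has one horizontal and one vertical run. A run is \emph{active} if a cut edge prolongs it. Each cut edge prolongs one black and one white run, so there are at most $b$ active runs of each color. A \emph{staircase} is a path of $G$, possibly a single vertex, that goes only up and right.

We call a set $X$ of black vertices a \emph{black antichain} if both runs of each vertex in $X$ are active, and no black staircase leads from one vertex of $X$ to another. \emph{White antichains} are defined in the same way.

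\begin{lemma}
\label{lem:antichain}
There are at most $2^b$ antichains of each color.
\end{lemma}
\begin{proof}
We show that an antichain is determined by the runs that it meets. Suppose that $X\ne X'$ are antichains of the same color that meet the same runs. Each of these runs contains exactly one vertex of $X$ and exactly one vertex of $X'$. Since $X\neq X'$, these two vertices differ on some horizontal run. Take a highest such run, and let $z\in X$ and $z'\in X'$ be its two vertices. By symmetry we may assume that $z'$ is left of $z$.

The vertical run of $z'$ contains a vertex $w\in X$. If $w$ were equal to $z'$ or below it, then a staircase of one color would lead from $w$ through $z'$ to $z$. So $w$ is above $z'$. The horizontal run of $w$ is higher than the chosen run, so $w\in X'$ as well. But then $X'$ has two vertices $z'$ and $w$ on one vertical run, a contradiction.
\end{proof}

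Write $g\preceq p$ if $g$ sees $p$, $x(g)\le x(p)$ and $y(g)\le y(p)$. For a set $S$ of black vertices, let
\[
V(S)=\{p \text{ white}: g\preceq p\text{ for some }g\in S\}.
\]

\begin{lemma}
\label{lem:count}
As $S$ ranges over all sets of black vertices, $V(S)$ takes at most $16^b$ values.
\end{lemma}
\begin{proof}
Fix $S$, and let $p\in V(S)$. Among the vertices $g\in S$ with $g\preceq p$, let $\tp(p)$ be the highest one, with ties broken to the right. Let $\rt(p)$ be the rightmost one, with ties broken upward. If $g$ is either of these two, then
\begin{equation}
\label{eq:empty}
R(g,p)\cap S=\{g\}.
\end{equation}
We say that $p$ \emph{reaches} the left or the bottom side of $R(g,p)$ if a white staircase inside $R(g,p)$ leads from that side to $p$. We distinguish four types of vertices $p\in V(S)$.
\begin{enumerate}
\item For $g=\tp(p)$, the vertex $p$ reaches neither of the two sides.
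\item For $g=\tp(p)$ or for $g=\rt(p)$, it reaches both sides.
\item For $g=\tp(p)$, it reaches the bottom side but not the left side.
\item For $g=\rt(p)$, it reaches the left side but not the bottom side.
\end{enumerate}
Every $p\in V(S)$ has at least one type. Indeed, if $p$ does not have type 1 or 3, then it reaches the left side of $R(\tp(p),p)$. The vertex $\rt(p)$ is neither above nor left of $\tp(p)$. So a final part of the same staircase shows that $p$ reaches the left side of $R(\rt(p),p)$, and $p$ has type 2 or 4.

For each type $i$ we now define a set $W_i\subseteq V(S)$ that contains all vertices of type $i$, and we bound the number of values that $W_i$ can take as $S$ varies. This suffices, since $V(S)=W_1\cup W_2\cup W_3\cup W_4$.

\medskip\noindent\emph{Type 1.}
Let $W_1$ be the set of vertices from which a white staircase leads to a vertex of type 1. Let $p$ have type 1, and let $g=\tp(p)$. Traced backward, a staircase that ends at $p$ can leave $R(g,p)$ only through the left or the bottom side. So all white staircases that end at $p$ stay inside $R(g,p)$ and avoid these two sides. It follows that $W_1\subseteq V(S)$, and that both runs of $p$ are active.

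Let $X$ consist of the vertices of type 1 from which no white staircase leads to another vertex of type 1. Then $X$ is a white antichain, and $W_1$ is the set of vertices from which a white staircase leads to $X$. By Lemma~\ref{lem:antichain}, $W_1$ takes at most $2^b$ values.

\medskip\noindent\emph{Type 2.}
Let $X$ be the set of all $g\in S$ that witness type 2 for some $p$, and put $W_2=V(X)$. We claim that $X$ is a black antichain. Let $g$ be a witness for $p$. The left and the bottom side of $R(g,p)$ both contain white vertices, so both runs of $g$ are active.

Now consider a black staircase that starts at $g$. It cannot get to the top side of $R(g,p)$, since it would have to meet the white staircase from the left side to $p$. Likewise it cannot get to the right side, since it would have to meet the white staircase from the bottom side to $p$. So it stays inside $R(g,p)$, and by~\eqref{eq:empty} it contains no other vertex of $S$. This proves the claim. Hence $W_2$ takes at most $2^b$ values.

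\medskip\noindent\emph{Type 3.}
Let $p$ have type 3, and let $g=\tp(p)$. Let $f$ be the horizontal run of $g$; we say that $p$ \emph{uses} $f$. The bottom side of $R(g,p)$ contains a white vertex. So $f$ is active, and the white vertex $f^+$ that follows $f$ on the right lies in $R(g,p)$. By~\eqref{eq:empty}, $g$ is the rightmost vertex of $S$ on $f$, and we denote it by $g_f$. Since $p$ does not reach the left side, the horizontal run of $p$ begins inside $R(g,p)$, strictly to the right of $g$. So this run is active, too.

For each run $f$ that is used, choose a highest vertex $p_f$ that uses it, and let $e_f$ be the horizontal run of $p_f$. Let $M$ be the set of all pairs $(f,e_f)$. Define
\[
W(f,e)=\{q\text{ white}: f^+\preceq q \text{ and } y(q)\le y(e)\},
\qquad
W_3=\bigcup_{(f,e)\in M}W(f,e).
\]
A vertex that uses $f$ lies in $W(f,e_f)$, so $W_3$ contains all vertices of type 3. For $q\in W(f,e_f)$, the rectangle $R(g_f,q)$ is covered by $R(g_f,p_f)$ and $R(f^+,q)$. Thus
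\begin{equation}
\label{eq:W}
g_f\preceq q\qquad\text{for all } q\in W(f,e_f),
\end{equation}
and so $W_3\subseteq V(S)$.

The set $W_3$ depends only on $M$ and the coloring. We show that $M$ is a matching, and that it is determined by the set of runs that it matches. For black horizontal runs, write $f>f'$ if $f$ is higher than $f'$, or is equally high and further to the right.

Suppose that $e_f=e_{f'}$ for some $f>f'$. The first vertex of this run lies in both $R(g_f,p_f)$ and $R(g_{f'},p_{f'})$, and the second rectangle extends at least as far down as the first. So together they cover $R(g_f,p_{f'})$, and $g_f\preceq p_{f'}$. This contradicts $g_{f'}=\tp(p_{f'})$. Hence $M$ is a matching.

Next suppose that two sets $S$ and $S'$ give different matchings $M$ and $M'$ on the same set of runs. Let $e$ be a lowest white run that has different partners, say $(f,e)\in M$ and $(f',e)\in M'$. By symmetry we may assume $f>f'$. Let $e_0$ be the partner of $f$ in $M'$. Then $e_0\neq e$, so $e_0$ also has different partners, and therefore $y(e_0)\ge y(e)$.

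Let $g\in f$ and $p\in e$ be the vertices chosen for the pair $(f,e)$ with respect to $S$. Let $g'\in f'$ and $p'\in e$ be those chosen for $(f',e)$ with respect to $S'$. We claim that $f^+\preceq p'$.
\begin{itemize}
\item Suppose that $p'$ is equal to $p$ or right of it. Then $R(g',p')$ contains $p$ and extends down to height $y(f')\le y(f)$. So $R(g,p)$ and $R(g',p')$ cover $R(f^+,p')$, and the claim follows.
\item Suppose that $p'$ is left of $p$. Then $p'$ is on the top side of $R(g,p)$. Some white staircase leads from the bottom side of $R(g',p')$ to $p'$, and it starts at height $y(f')\le y(f)$. Traced backward from $p'$, it must therefore meet the left or the bottom side of $R(g,p)$. It cannot meet the left side, since we could prolong it along $e$ to $p$, and $p$ has type 3. So it meets the bottom side in a white vertex. Hence $x(p')\ge x(f^+)$, and $R(f^+,p')\subseteq R(g,p)$.
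\end{itemize}
By the claim, $p'\in W(f,e_0)$. Applying~\eqref{eq:W} to $S'$ gives a vertex $g''\in S'$ on $f$ with $g''\preceq p'$. Since $f>f'$, this contradicts the fact that $g'=\tp(p')$ with respect to $S'$.

So $W_3$ is determined by a set of active horizontal runs. If $b_1$ cut edges are horizontal, then there are at most $2b_1$ such runs, and $W_3$ takes at most $4^{b_1}$ values.

\medskip\noindent\emph{Type 4.}
This is type 3 with the two axes exchanged. So $W_4$ takes at most $4^{b-b_1}$ values.

\medskip
Altogether $V(S)$ takes at most $2^b\cdot2^b\cdot4^{b_1}\cdot4^{b-b_1}=16^b$ values.
\end{proof}

We now return to items, and give each item the color of its anchor. Two sets of black guards are \emph{equivalent} if they guard the same white targets. Two sets of white guards are equivalent if they guard the same black targets.

Let $Z$ be the set of vertices within distance 4 of an end of a cut edge. Then $|Z|=O(b)$, and any vertex of an item that does not have the color of the item lies in $Z$.

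\begin{lemma}
\label{lem:classes}
For each color there are $2^{O(b)}$ equivalence classes of sets of guards.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider a set of black guards. Let $\hat S$ be the union of their vertex sets. Every vertex of a white target is white or lies in $Z$. So the class is determined by three sets:
\begin{enumerate}
\item the white vertices that are seen by black vertices of $\hat S$;
\item the white vertices of $\hat S$;
\item the vertices of $Z$ that are seen by $\hat S$.
\end{enumerate}
Applying Lemma~\ref{lem:count} to each of the four diagonal directions shows that the first set takes at most $16^{4b}$ values. The other two are subsets of $Z$.
\end{proof}

\subsection{The Dynamic Program}

Suppose that $D$ has treewidth at most $k$, where $k\ge1$. Recall that a \emph{tree decomposition} of a graph assigns a bag of vertices to each node of a tree, so that the bags containing any one vertex form a nonempty subtree, and the ends of each edge share a bag. Its width is the largest size of a bag minus one.

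Korhonen's algorithm~\cite{Korhonen21} finds a tree decomposition of $D$ of width at most $2k+1$ in time $2^{O(k)}|\Psi|$. Replace each pixel in each bag by its nine vertices. The pixels that contain a given vertex are connected in $D$, so this gives a tree decomposition of $G$ of width $O(k)$.

Attach each vertex of $G$ as a new leaf to one node whose bag contains it. Root the tree, make it binary by duplicating bags, and discard nodes that are not needed to connect the new leaves. We obtain a binary tree whose leaves are the vertices of $G$.

Each node $a$ of this tree defines a coloring, in which the leaves below $a$ are black. Every cut edge has an end in the bag of $a$, or is incident to $a$ if $a$ is a leaf. So there are $O(k)$ cut edges, and by Lemma~\ref{lem:classes} there are $2^{O(k)}$ classes at $a$.

We now follow Bui-Xuan, Telle and Vatshelle~\cite{BTV11}. Let $\sigma$ be a class of sets of black guards at $a$, and let $\eta$ be a class of sets of white guards. Define $c_a[\sigma,\eta]$ as the smallest size of a set $S\in\sigma$ such that $S\cup T$ guards all black targets, where $T\in\eta$. The value is $\infty$ if there is no such $S$. It does not depend on the choice of $T$. At the root there is a single entry, and it is the optimum. At a leaf there are at most three black items, and we try all possibilities.

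Let $a$ have children $a_1$ and $a_2$, and write $[S]$ for the class of $S$ at the relevant node. Then
\begin{equation}
\label{eq:dp}
c_a[\sigma,\eta]=\min_{\sigma_1,\sigma_2}\Bigl(c_{a_1}\bigl[\sigma_1,[S_2\cup T]\bigr]+c_{a_2}\bigl[\sigma_2,[S_1\cup T]\bigr]\Bigr).
\end{equation}
Here $\sigma_i$ ranges over the black classes at $a_i$, the sets $S_i\in\sigma_i$ and $T\in\eta$ are arbitrary members, and only pairs with $S_1\cup S_2\in\sigma$ are considered.

To see that~\eqref{eq:dp} is correct, note that every set of black guards at $a$ splits uniquely as $S_1\cup S_2$. The set $S_1\cup S_2\cup T$ guards the black targets at $a$ if and only if it guards those at $a_1$ and those at $a_2$. Finally, the classes of $S_1\cup S_2$ at $a$, of $S_2\cup T$ at $a_1$, and of $S_1\cup T$ at $a_2$ depend only on $\sigma_1$, $\sigma_2$ and $\eta$.

\subsection{Run-time}

It remains to handle the classes in time that does not depend on $n$. For this we use rectangles as intermediaries, as in~\cite{BM16}.

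For each vertical path of $G$ with at most $2k$ edges, including single vertices, take the rectangle obtained by widening the path as far as possible inside $P$. Treat horizontal paths analogously, and let $\mathcal R$ be the set of all these rectangles. Since $P$ is $k$-thin, Lemma~\ref{lem:size}(a) shows that two vertices see each other if and only if they lie in a common member of $\mathcal R$.

Every member of $\mathcal R$ that contains a vertex $z$ arises from a path through $z$, so there are $O(k^2)$ such members. The $x$-range of a widened vertical path is the intersection of the $x$-ranges of the maximal horizontal segments through its vertices. We compute all maximal segments beforehand, in time linear in the size of $G$. Then the members of $\mathcal R$ at any vertex can be listed in time $k^{O(1)}$. Within the same time we can test whether a given guard guards a given target.

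The cut edges of a node are the symmetric difference of those of its children. So for each node $a$ we can compute the cut edges and the set $Z$ in time $k^{O(1)}$. Let $\mathcal R_a$ consist of the $O(k^3)$ members of $\mathcal R$ that contain a vertex of $Z$. The \emph{signature} of an item at $a$ is the set of members of $\mathcal R_a$ that contain one of its vertices.

A rectangle of $\mathcal R$ that contains vertices of two items of different colors contains a vertex of $Z$ or a cut edge, and so it belongs to $\mathcal R_a$. Hence a guard guards a target of the other color if and only if their signatures intersect. An arrangement of $O(k^3)$ axis-aligned rectangles has $O(k^6)$ faces, edges and vertices, and an item has at most nine vertices. So there are only $k^{O(1)}$ signatures at $a$.

For each node and each color we compute a list of $k^{O(1)}$ \emph{representative} guards and targets. Every item will have a representative of its own kind and color that interacts with the items of the other color exactly as it does. The black lists are computed bottom-up: we merge the black lists of the two children, and keep one guard and one target per signature. The white lists are then computed top-down in the same way, by merging the white list of the parent with the black list of the sibling. The required property is preserved, because the items of the other color at the current node also have the other color at the node from which a list is taken.

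A class is now identified by the representative targets of the other color that its members guard, and every class contains a set of representative guards. We generate all classes by starting from the empty set and repeatedly adding one representative guard, keeping one member of each class found. Generating the classes and evaluating~\eqref{eq:dp} takes time $2^{O(k)}$ per node. By Lemma~\ref{lem:size}(c) there are $O(k^2n)$ nodes. An optimal guard set is recovered by backtracking. We have proved:

\begin{theorem}
\label{thm:tw}
Let $P$ be an orthogonal polygon whose dual graph has treewidth $k$. For any $U\subseteq P$ and $\Gamma\subseteq P\cup\Psi$, the $(U,\Gamma,P)$-rGuarding problem can be solved in time $2^{O(k)}n$.
\end{theorem}

\section{$K$-Thin Polygons with Holes}
\label{sec:Kh}

We first improve the bound $O(K(h+1))$ of~\cite{BM16} on the treewidth. We use a theorem of Demaine, Fomin, Hajiaghayi and Thilikos~\cite{DFHT05}: if a planar graph has $s$ vertices such that every vertex is within distance $r\ge1$ of one of them, then its treewidth is $O(r\sqrt s)$.

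\begin{lemma}
\label{lem:tw}
The dual graph of a $K$-thin polygon with $h$ holes has treewidth $O(K\sqrt{h+1})$.
\end{lemma}
\begin{proof}
Add to $G$ one vertex in each hole and one in the outer face, and join each new vertex to all vertices of its face. The result is planar. By Lemma~\ref{lem:size}(b), every vertex is within distance $4K+1$ of one of the $h+1$ new vertices. So $G$ has treewidth $O(K\sqrt{h+1})$. The pixel-centers and the midpoints of shared pixel-sides form a subdivision of $D$ inside $G$, so the same bound holds for $D$.
\end{proof}

Together with Theorem~\ref{thm:tw} this gives our main result.

\begin{theorem}
\label{thm:Kh}
Let $P$ be a $K$-thin orthogonal polygon with $h$ holes. For any $U\subseteq P$ and $\Gamma\subseteq P\cup\Psi$, the $(U,\Gamma,P)$-rGuarding problem can be solved in time $2^{O(K\sqrt{h+1})}n$.
\end{theorem}

The constructions of Section~\ref{sec:hard} show that this is best possible. We use two consequences of ETH. There is no $2^{o(m)}$-time algorithm for 3-SAT with $m$ clauses~\cite{IPZ01}, and there is none for Vertex Cover in $m$-vertex graphs of maximum degree 3~\cite{IPZ01,JS99}.

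\begin{theorem}
\label{thm:eth}
Unless ETH fails, the $(U,\Gamma,P)$-rGuarding problem cannot be solved in time $2^{o(K\sqrt{h+1})}n^{O(1)}$, nor in time $2^{o(k)}n^{O(1)}$. This remains true on each of the following classes of instances:
\begin{enumerate}
\item[(a)] simple polygons with $U=P$;
\item[(b)] thin polygons with $U=\Gamma=P$;
\item[(c)] the instances of Lemma~\ref{lem:tradeoff}, for any polynomial-time computable choice of the integer $K$ between $1$ and $m$.
\end{enumerate}
\end{theorem}
\begin{proof}
The polygon of Lemma~\ref{lem:vc} is simple and $O(m)$-thin. The polygon of Lemma~\ref{lem:sat} is thin and has $O(m^2)$ holes. The polygon of Lemma~\ref{lem:tradeoff} is $O(K)$-thin and has $O(m^2/K^2)$ holes. In each case the thinness times $\sqrt{h+1}$ is $O(m)$, and so $k=O(m)$ by Lemma~\ref{lem:tw}. Also, $n$ is polynomial in $m$. An algorithm as in the statement would therefore solve Vertex Cover in graphs of maximum degree 3, or 3-SAT, in time $2^{o(m)}$.
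\end{proof}

\section{Conclusion}

Assuming ETH, the best possible dependence of the $(U,\Gamma,P)$-rGuarding problem on thickness and holes is $2^{\Theta(K\sqrt{h+1})}$, and it can be achieved with a run-time that is linear in $n$. If only one of the two parameters is bounded, then the problem does not even have a PTAS, unless $\textsc{P}=\textsc{NP}$. The algorithm extends to guards with non-negative costs: keep a cheapest guard when discarding duplicates, and store costs instead of sizes in the tables.

One case remains open. Our hardness proof for thick polygons with few holes needs a restricted set $\Gamma$, and for $h=0$ some restriction is necessary by~\cite{WK07}. We do not know whether the standard problem can be solved in polynomial time for every fixed number of holes, or even for one hole. It would also be interesting to know whether Theorem~\ref{thm:simple} holds when $\Gamma$ is the set of vertices of $P$.

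\begin{thebibliography}{99}
\small
\bibitem{AK00} P.~Alimonti and V.~Kann. Some APX-completeness results for cubic graphs. \emph{Theoret. Comput. Sci.} 237:123--134, 2000.

\bibitem{BM16} T.~Biedl and S.~Mehrabi. On $r$-guarding thin orthogonal polygons. In \emph{Proc. ISAAC}, 2016. arXiv:1604.07100.

\bibitem{BM21} T.~Biedl and S.~Mehrabi. On orthogonally guarding orthogonal polygons with bounded treewidth. \emph{Algorithmica} 83, 2021. Preprint: arXiv:1706.02028.

\bibitem{BTV11} B.-M.~Bui-Xuan, J.~A.~Telle and M.~Vatshelle. Boolean-width of graphs. \emph{Theoret. Comput. Sci.} 412:5187--5204, 2011.

\bibitem{DFHT05} E.~D.~Demaine, F.~V.~Fomin, M.~Hajiaghayi and D.~M.~Thilikos. Fixed-parameter algorithms for $(k,r)$-center in planar graphs and map graphs. \emph{ACM Trans. Algorithms} 1:33--47, 2005.

\bibitem{Feige98} U.~Feige. A threshold of $\ln n$ for approximating set cover. \emph{J. ACM} 45:634--652, 1998.

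\bibitem{FHMPP16} S.~P.~Fekete, K.~Huang, J.~S.~B.~Mitchell, O.~Parekh and C.~A.~Phillips. Geometric hitting set for segments of few orientations. arXiv:1603.06077, 2016.

\bibitem{IPZ01} R.~Impagliazzo, R.~Paturi and F.~Zane. Which problems have strongly exponential complexity? \emph{J. Comput. System Sci.} 63:512--530, 2001.

\bibitem{IK14} C.~Iwamoto and T.~Kume. Computational complexity of the $r$-visibility guard set problem for polyominoes. In \emph{Discrete and Computational Geometry and Graphs}, Springer, 2014.

\bibitem{JS99} D.~S.~Johnson and M.~Szegedy. What are the least tractable instances of max independent set? In \emph{Proc. SODA}, 1999.

\bibitem{Keil86} J.~M.~Keil. Minimally covering a horizontally convex orthogonal polygon. In \emph{Proc. SoCG}, 1986.

\bibitem{KKR26} L.~Kleist, R.~Kosfeld and C.~Rieck. Restless guards: robust guarding of polyominoes. arXiv:2610.21793, 2026.

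\bibitem{Korhonen21} T.~Korhonen. A single-exponential time 2-approximation algorithm for treewidth. In \emph{Proc. FOCS}, 2021.

\bibitem{Mezei23} T.~R.~Mezei. Covering simple orthogonal polygons with $r$-stars. arXiv:2304.13699, 2023.

\bibitem{RSY26} R.~Raman, S.~Sarkar and J.~Yadav. Hitting axis-parallel segments with weighted points. arXiv:2605.14499, 2026.

\bibitem{SH95} D.~Schuchardt and H.-D.~Hecker. Two NP-hard art-gallery problems for ortho-polygons. \emph{Math. Logic Quart.} 41:261--267, 1995.

\bibitem{WK07} C.~Worman and J.~M.~Keil. Polygon decomposition and the orthogonal art gallery problem. \emph{Internat. J. Comput. Geom. Appl.} 17:105--138, 2007.
\end{thebibliography}

\end{document}
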